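\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,slashed,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\sD}{\slashed D}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Cc}{\mathscr{C}^\infty_c}

\newtheorem{thh}{Theorem}[section]
\newtheorem{prop}[thh]{Proposition}
\newtheorem{lemma}[thh]{Lemma}
\newtheorem{coro}[thh]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thh]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of coercivity for the Seiberg--Witten map\\ on 4-manifolds with periodic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Veloso's theorem that the Seiberg--Witten map is coercive on 4-manifolds whose periodic ends have non-negative scalar curvature and satisfy certain topological conditions.

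First we derive from these conditions a spectral gap at infinity for self-dual 2-forms. Applied to the form $(\varphi\otimes\bar\varphi)_0/|\varphi|$, the gap becomes a Poincar\'e inequality for spinors whose constant does not depend on the connection.

Next we combine this inequality with one integration by parts in the Weitzenb\"ock formula. This bounds the connection directly in the weighted space $L^{2,w}_2$, and interpolation finishes the proof. The bound is polynomial, and the hypothesis on the index of the Dirac operator is not needed.

Finally we deduce that the map is proper and that the moduli space is compact.

\medskip\noindent
Keywords: Seiberg--Witten map, periodic ends, coercivity, Poincar\'e inequality.

\noindent
AMS classification: 57R57, 53C27, 58D27.
\end{abstract}

\section{Introduction}

\subsection{The Seiberg--Witten map}

Let $(X,g)$ be an oriented Riemannian 4-manifold with a $\mathrm{Spin}^c$ structure. We write $\Sigma^\pm$ for the spinor bundles, $\rho$ for Clifford multiplication and $s$ for the scalar curvature. Fix a unitary connection $A_0$ on the determinant line bundle. For an imaginary 1-form $a$ and a positive spinor $\varphi$, put $A=A_0+a$ and
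\[
SW(a,\varphi)=\big(\sD_A\varphi,\ \tfrac12\rho(F_A^+)-q(\varphi)\big),\qquad q(\varphi)=(\varphi\otimes\bar\varphi)_0 .
\]
The conventions are those of \cite{KM}. Thus $\rho$ identifies $i\Lambda^2_+$ with $\Herm_0(\Sigma^+)$, one has $q(\varphi)\varphi=\frac12|\varphi|^2\varphi$, and the Weitzenb\"ock formula is
\begin{equation}\label{weitz}
\sD_A^*\sD_A=\nabla_A^*\nabla_A+\tfrac s4+\tfrac12\rho(F_A^+).
\end{equation}
For $y=(a,\varphi)$ we have
\begin{equation}\label{split}
SW(y)=SW(0)+Dy+y\sharp y,\qquad Dy=\big(\sD_{A_0}\varphi,\ \tfrac12\rho(d^+a)\big),
\end{equation}
where $\sharp$ is the parallel symmetric real-bilinear map with $y\sharp y=(\frac12\rho(a)\varphi,-q(\varphi))$.

The cohomotopy invariants of \cite{BF} and \cite{OT} rest on the \emph{coercivity} of this map: after gauge fixing, preimages of bounded sets are bounded.

\subsection{Earlier work on periodic ends}

Gauge theory on manifolds with periodic ends goes back to Taubes \cite{T}. Veloso \cite{V} proved the coercivity of $SW$ for a class of such manifolds with $s\ge0$ on the ends. For ends with $s>0$, compactness and boundedness theorems were obtained by J.~Lin \cite{JL} and by Konno and Taniguchi \cite{KT1,KT2}, who used them to obstruct positive scalar curvature. Scalar-flat ends were considered again by D.~Lin \cite{DL}, whose nonlinear argument follows that of \cite{V}.

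That argument is modelled on \cite{KM}. Taubes's criteria give the Fredholm property of the linear operators, and an energy identity gives an unweighted $L^2_1$ bound. This bound is critical for the quadratic term and gives no rate of decay. One therefore extracts a weak limit, identifies it through $L^1_{loc}$ convergence, and proves strong convergence by the Radon--Riesz theorem. Strong convergence supplies the smallness needed for a bootstrap, which passes through weighted $L^3_1$ spaces. Here all of these steps are replaced by one a priori estimate.

\subsection{The results}

Let $X$ have periodic ends, and let $g$, the $\mathrm{Spin}^c$ structure and $A_0$ be end-periodic. Each end is a chain of copies of an open manifold $W$, glued by a diffeomorphism $\iota:N_+\to N_-$ between its two ends. The closed manifold $W/\iota$ is denoted by $Y$ (see section \ref{ends}). Throughout the paper we assume, for every end:
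\begin{enumerate}
\item[(H1)] If $\xi\in S^1$ and $c\in H^1(W,\C)$ satisfy $c|_{N_+}=\xi\,\iota^*(c|_{N_-})$, then $c=0$.
\item[(H2)] $b_+(Y)=0$.
\item[(H3)] $s\ge0$ and $F_{A_0}^+=0$ on the end.
\end{enumerate}
Condition (H1) is condition $(C)$ of \cite{V}. It holds when $H_1(W,\Z)$ is torsion. Let $\|\cdot\|_{k,w}$ be the norm of the weighted Sobolev space $L^{2,w}_k$, and put
\[
\V^w_k=d^*\big(L^{2,w}_{k+1}(i\Lambda^2_+)\big),\qquad
\ZZ^w_k=\{h\in L^{2,w}_k(i\Lambda^1)\mid d^+h=0\}.
\]
The space $\ZZ^w_k$ contains the harmonic space $\mathbb H^1_w=\ker(d^*,d^+)$ used in \cite{V}.

\begin{thh}\label{main}
There is $\epsilon>0$ with the following property. For every $w\in(0,\epsilon)$ and every integer $k\ge2$ there is $C>0$ such that, with $N=9\cdot4^{k-2}$,
\[
\|(v+h,\varphi)\|_{k,w}\le C\big(1+\|h\|_{k,w}+\|SW(v+h,\varphi)\|_{k-1,w}\big)^N
\]
for all $v\in\V^w_k$, $h\in\ZZ^w_k$ and $\varphi\in L^{2,w}_k(\Sigma^+)$. In particular, if $h_n$ is bounded in $\ZZ^w_k$ and $SW(v_n+h_n,\varphi_n)$ is bounded in $L^{2,w}_{k-1}$, then
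\begin{enumerate}
\item the sequence $(v_n,\varphi_n)$ is bounded in $L^{2,w}_k$,
\item for every $\lambda\in[0,w)$ it has a subsequence converging in $L^{2,\lambda}_{k-1}$.
\end{enumerate}
\end{thh}

\begin{coro}\label{proper}
Let $w,k$ be as above and let $\Pi\subset\ZZ^w_k$ be compact. Then the map
$SW:(\V^w_k+\Pi)\times L^{2,w}_k(\Sigma^+)\to L^{2,w}_{k-1}$
is proper. In particular all its fibers are compact in $L^{2,w}_k$.
\end{coro}

\begin{coro}\label{moduli}
Suppose moreover that $H_1(W,\Z)$ is torsion for every end, and let $\G$ be the gauge group of section \ref{gauge}. Then the moduli space $SW^{-1}(0,\eta)/\G$ is compact for every $\eta\in L^{2,w}_{k-1}(\Herm_0(\Sigma^+))$.
\end{coro}

These statements contain Theorems 4.6.1 and 4.6.4 of \cite{V} and their corollaries. They also cover the perturbed map, which differs from $SW$ by a constant. The weight in \cite{V} is taken small enough for $D$ to be Fredholm; Remark \ref{weights} extends our results to every positive weight with that property.

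Veloso assumes in addition that $c_1^2+b_2(Y)=0$ on each $Y$, where $c_1$ is the Chern class of the determinant line. We do not need this. For instance, $Y$ may be $(S^1\times S^3)\#\overline{\C\mathrm P}{}^2$ with a metric of positive scalar curvature and $c_1$ three times a generator.

The proof has two main steps. The first is the inequality
\[
\|\varphi\|_{L^2}\le C\big(\|\nabla_A\varphi\|_{L^2}+\|\varphi\|_{L^2(K)}\big),
\]
where $K$ is compact and $C$ \emph{does not depend on $A$} (Proposition \ref{poincare}). It does the work of strictly positive scalar curvature, and it is available before anything is known about the connection. The second is to pair \eqref{weitz} with $e^{2w\tau}(1+|\varphi|^2)\varphi$, where $e^{w\tau}$ is the weight (Proposition \ref{energy}). The first factor produces the decay and the second takes us above the critical exponent.

Several ingredients are borrowed. LeBrun \cite[\S2]{Le} used the multiplier $|\varphi|^2$ and the inequality $|\nabla q(\varphi)|\le C|\varphi||\nabla_A\varphi|$ to prove curvature estimates on closed 4-manifolds. F.~Lin \cite{FL} combined them with a spectral gap applied to $q(\varphi)$ on closed 3-manifolds. Estimating the connection through $\nabla q(\varphi)$ is classical \cite{M}, and we handle weights by Agmon's method \cite{A}. The Fourier transform along the end is from \cite{T}. The index count in Lemma \ref{vanish} and the Mayer--Vietoris argument in Lemma \ref{slice} are those of \cite[Proposition 2.3.2, Lemma 3.2.3]{V}; we give their proofs. What appears to be new is Proposition \ref{poincare} and its use in Proposition \ref{energy}. Our proofs use no result of \cite{V} and neither of Taubes's Fredholm criteria.

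\section{4-manifolds with periodic ends}

In this section we prove one inequality for self-dual forms, and deduce from it the linear estimates for both 1-forms and spinors.

\subsection{Periodic ends and weighted spaces}\label{ends}

We recall the part of Taubes's definition that we use. There are finitely many ends. For each of them, $W$ is a connected oriented open manifold, and $N_\pm\subset W$ are disjoint connected open sets. Gluing $N_+\subset W_n$ to $N_-\subset W_{n+1}$ by $\iota$, for copies $W_n$ of $W$, gives an infinite cyclic cover $\widetilde Y=\bigcup_{n\in\Z}W_n$ of $Y$. Its deck transformation $T$ maps $W_n$ to $W_{n+1}$. Identifying $W$ with $W_0$, we have $\iota=T^{-1}$ on $N_+$. The end is $\bigcup_{n\ge0}W_n$, and $\End(X)$ denotes the disjoint union of the ends. Finally $X=X_0\cup\End(X)$, where $X_0$ is open, relatively compact, and meets each end in a connected set. An object is end-periodic if on each end it is pulled back from $Y$.

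On each $\widetilde Y$ choose a smooth function $\tau$ with $\tau\circ T=\tau+1$, so that $d\tau$ descends to $Y$. Extend these functions from the ends to a smooth proper function $\tau$ on $X$. Adding a constant, we assume $\tau\ge0$. With $\|\cdot\|$ the $L^2$ norm and $\nabla$ induced by $g$ and $A_0$, we set
\[
\|x\|_{j,w}^2=\sum_{l\le j}\|e^{w\tau}\nabla^lx\|^2 .
\]
This norm is equivalent to $\|e^{w\tau}x\|_{L^2_j}$, because $d\tau$ and its derivatives are bounded.

Since $X$ has bounded geometry, $\Cc$ is dense in these spaces. The following standard facts are obtained by summing the local estimates over a uniformly locally finite cover by balls of a fixed radius.
\begin{enumerate}
\item[(F1)] $L^2_1\subset L^4$ and $L^2_2\subset L^6$, with continuous inclusions.
\item[(F2)] Let $P$ be an end-periodic operator of order $m$ with injective symbol. If $x\in L^{2,w}_0$ and $Px\in L^{2,w}_j$, then $x\in L^{2,w}_{j+m}$ and $\|x\|_{j+m,w}\le C(\|Px\|_{j,w}+\|x\|_{0,w})$.
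\end{enumerate}
Rellich's theorem on compact subsets, together with $e^{(\lambda-w)\tau}\to0$ at infinity, gives:
\begin{enumerate}
\item[(F3)] The inclusion $L^{2,w}_k\subset L^{2,\lambda}_{k-1}$ is compact for $\lambda<w$.
\end{enumerate}

Constants $C$ depend only on the fixed geometric data, the Sobolev indices and an upper bound for the weights. Until Remark \ref{weights} we take $0<w<\epsilon\le1$. The number $\epsilon$ will be decreased finitely many times, independently of the Sobolev indices.

\subsection{The twisted cohomology of $Y$ and the spectral gap}

For $t\in\R$ consider the operator $d_t=e^{-it\tau}\,d\,e^{it\tau}=d+it\,d\tau\wedge$ on complex forms on $Y$.

\begin{lemma}\label{vanish}
For every $t\in\R$ the operator $d_t^*$ is injective on self-dual forms on $Y$.
\end{lemma}

\begin{proof}
Let $h^0_t,h^1_t,h^2_t$ be the Betti numbers of the elliptic complex
$\Omega^0\xrightarrow{d_t}\Omega^1\xrightarrow{d_t^+}\Omega^2_+$.
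We must show that $h^2_t=0$. Put $\xi=e^{it}$. If $\xi=1$, then $e^{it\tau}$ is a function on $Y$, so $h^2_t=b_+(Y)=0$.

Let $\xi\ne1$. The Euler characteristic does not depend on $t$, and $b_1(Y)\ge1$ because $d\tau$ has a non-zero period. Hence
\[
h^0_t-h^1_t+h^2_t=1-b_1(Y)+b_+(Y)\le0,
\]
and it suffices to prove $h^1_t=0$.

Suppose $d_t^+\alpha=0$. Then $\|d_t\alpha\|^2=-\int_Yd(\alpha\wedge\overline{d_t\alpha})=0$. So the form $\alpha'=e^{it\tau}\alpha$ on $W$ is closed, and it satisfies $\alpha'=\xi\,\iota^*\alpha'$ on $N_+$. By (H1), $\alpha'=df$ on $W$. The function $f-\xi f\circ\iota$ is constant on the connected set $N_+$. As $\xi\neq1$, we can make it zero by adding a constant to $f$. Then $e^{-it\tau}f$ descends to $Y$, and $\alpha=d_t(e^{-it\tau}f)$.
\end{proof}

Fix a smooth function $\kappa:X\to[0,1]$, supported in $\End(X)$ and equal to $1$ outside a compact set $K$. Note that $X\setminus K\subset\End(X)$.

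\begin{prop}
For all $\beta\in L^2_1(i\Lambda^2_+)$,
\begin{equation}\label{gap}
\|\beta\|\le C\big(\|d^*\beta\|+\|\beta\|_{L^2(K)}\big).
\end{equation}
\end{prop}

\begin{proof}
On self-dual forms on $Y$, the operator $d_t^*:L^2_1\to L^2$ has injective symbol and no kernel, so it is bounded below. It depends continuously on $t$, so the bound is uniform for $t\in[0,2\pi]$. For a smooth compactly supported form $\gamma$ on $\widetilde Y$, the sum
\[
\gamma_t=\sum_{n\in\Z}(T^n)^*(e^{-it\tau}\gamma)
\]
is a form on $Y$. We have $(d^*\gamma)_t=d_t^*\gamma_t$, and $\int_0^{2\pi}\|\gamma_t\|^2dt=2\pi\|\gamma\|^2$ by Parseval's identity. For self-dual $\gamma$, integrating $\|\gamma_t\|^2\le C\|d_t^*\gamma_t\|^2$ therefore gives $\|\gamma\|\le C\|d^*\gamma\|$. Apply this on each end to $\gamma=\kappa\beta$ with $\beta\in\Cc$. Since $1-\kappa$ and $d\kappa$ are supported in $K$, we get \eqref{gap}, which extends to $L^2_1$ by density.
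\end{proof}

\subsection{Decomposition of 1-forms}

Put $\V=d^*(L^2_1(i\Lambda^2_+))\subset L^2(i\Lambda^1)$.

\begin{prop}\label{forms}
The space $\V$ is closed in $L^2$. If $\epsilon$ is small, $v\in\V$ and $d^+v\in L^{2,w}_j$ with $j\ge0$, then $v\in\V^w_{j+1}$ and
\begin{equation}\label{vest}
\|v\|_{j+1,w}\le C\|d^+v\|_{j,w}.
\end{equation}
\end{prop}

\begin{proof}
By (F2) for $d^*$, the left side of \eqref{gap} may be replaced by $\|\beta\|_{L^2_1}$. The restriction $L^2_1\to L^2(K)$ is compact, so $d^*:L^2_1\to L^2$ is bounded below modulo a compact operator and has closed range. Thus $\V$ is closed, and we can write $v=d^*\beta$ with $\|\beta\|_{L^2_1}\le C\|v\|$. Since $\|v\|^2=\langle d^+v,\beta\rangle$, we get $\|\beta\|\le C\|d^+v\|$.

Let $f=e^{w\min(\tau,n)}$. This is a bounded Lipschitz function with $f\ge1$ and $|df|\le Cwf$. From $d^*(f\beta)=fv-df\lrcorner\beta$ we obtain
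\[
\|d^*(f\beta)\|^2=\langle v,d^*(f^2\beta)\rangle+\|df\lrcorner\beta\|^2
\le\|fd^+v\|\,\|f\beta\|+Cw^2\|f\beta\|^2 .
\]
Now \eqref{gap}, applied to $f\beta$, gives
\[
\|f\beta\|^2\le C\big(\|fd^+v\|\,\|f\beta\|+w^2\|f\beta\|^2+\|d^+v\|^2\big).
\]
For small $\epsilon$ it follows that $\|f\beta\|\le C\|d^+v\|_{0,w}$. Letting $n\to\infty$ bounds $\|\beta\|_{0,w}$ in the same way. Finally (F2) for the elliptic operator $d^+d^*$ yields $\|\beta\|_{j+2,w}\le C\|d^+v\|_{j,w}$.
\end{proof}

\begin{coro}\label{hodge}
For $k\ge1$ the space $\V^w_k$ is closed in $L^{2,w}_k(i\Lambda^1)$, and $L^{2,w}_k(i\Lambda^1)=\V^w_k\oplus\ZZ^w_k$.
\end{coro}

\begin{proof}
By Proposition \ref{forms}, $\V^w_k=\V\cap L^{2,w}_k$, which is closed and meets $\ZZ^w_k$ only in $0$. Given $a\in L^{2,w}_k$, let $v$ be its $L^2$-orthogonal projection to $\V$. Then $d^+v=d^+a$, so $v\in\V^w_k$ and $a-v\in\ZZ^w_k$.
\end{proof}

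\subsection{Spinors and the Dirac operator}

\begin{prop}\label{poincare}
There is a constant $C$ such that, for every smooth unitary connection $A$ on the determinant line and every $\varphi\in\Cc(\Sigma^+)$,
\[
\|\varphi\|\le C\big(\|\nabla_A\varphi\|+\|\varphi\|_{L^2(K)}\big).
\]
\end{prop}

\begin{proof}
For every $A$, the connection induced by $\nabla_A$ on $\Herm_0(\Sigma^+)\simeq i\Lambda^2_+$ is the Levi-Civita connection. Hence
\begin{equation}\label{dq}
|\nabla q(\varphi)|+\big|d|\varphi|^2\big|\le C|\varphi|\,|\nabla_A\varphi|
\end{equation}
with a universal constant. For $\delta>0$ consider the self-dual form
\[
\beta_\delta=(\delta+|\varphi|^2)^{-1/2}\,\rho^{-1}(q(\varphi)).
\]
By \eqref{dq} we have $|d^*\beta_\delta|\le C|\nabla\beta_\delta|\le C|\nabla_A\varphi|$, uniformly in $\delta$. As $\delta\to0$, the function $|\beta_\delta|$ increases to a fixed positive multiple of $|\varphi|$. Apply \eqref{gap} to $\beta_\delta$ and pass to the limit.
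\end{proof}

\begin{coro}
If $\epsilon$ is small, then for $j\ge0$ and $\varphi\in L^{2,w}_{j+1}(\Sigma^+)$,
\begin{equation}\label{dirac}
\|\varphi\|_{j+1,w}\le C\big(\|\sD_{A_0}\varphi\|_{j,w}+\|\varphi\|\big).
\end{equation}
\end{coro}

\begin{proof}
We may assume $\varphi\in\Cc$. By \eqref{weitz} and (H3), $\|\nabla_{A_0}\varphi\|\le\|\sD_{A_0}\varphi\|+C\|\varphi\|_{L^2(K)}$. Applying this and Proposition \ref{poincare} to $e^{w\tau}\varphi$, we get
\[
\|\varphi\|_{0,w}\le C\big(\|\sD_{A_0}\varphi\|_{0,w}+w\|\varphi\|_{0,w}+\|\varphi\|\big).
\]
Absorb the middle term and use (F2).
\end{proof}

Together, \eqref{vest} and \eqref{dirac} give
\begin{equation}\label{lin}
\|x\|_{j+1,w}\le C\big(\|Dx\|_{j,w}+\|x\|\big)\qquad\text{for }x\in\V^w_{j+1}\times L^{2,w}_{j+1}(\Sigma^+).
\end{equation}

\section{The gauge group}\label{gauge}

This section is needed only for Corollary \ref{moduli}. Let $k\geq 2$. As in \cite{V}, the group
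\[
\G=\{\theta\in L^2_{k+1,loc}(X,S^1)\mid\theta^{-1}d\theta\in L^{2,w}_k\}
\]
acts on pairs of class $L^{2,w}_k$ by $\theta\cdot(a,\varphi)=(a-2\theta^{-1}d\theta,\theta\varphi)$.

\begin{lemma}\label{slice}
Suppose $H_1(W,\Z)$ is torsion for every end. Then there is a compact set $\Pi\subset\ZZ^w_k$ such that every $\G$-orbit meets $(\V^w_k+\Pi)\times L^{2,w}_k(\Sigma^+)$.
\end{lemma}

\begin{proof}
The pieces of $X$ are glued along connected sets. By Mayer--Vietoris, $H_1(\End(X),\Z)$ is therefore torsion, and $H_1(X_0,\Z)$ maps onto $H_1(X,\Z)/\mathrm{Tors}$. The latter group is finitely generated, since $X_0$ lies in a compact submanifold with boundary. So $H^1(X,\Z)$ is a lattice in the finite-dimensional space $H^1(X,\R)$. Represent a basis of the lattice by smooth closed forms $z_1,\dots,z_b$. On $\End(X)$ we have $z_l=df_l$, and subtracting $d(\kappa f_l)$ makes $z_l$ compactly supported. Put $\Pi=\{4\pi i\sum t_lz_l\mid 0\le t_l\le1\}$.

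Write $a=v+h$ by Corollary \ref{hodge}. Stokes' theorem and density give $\|dh\|^2=2\|d^+h\|^2=0$. Choose $h'\in\Pi$ such that $[h-h']\in4\pi iH^1(X,\Z)$. Then $h-h'=2\theta^{-1}d\theta$ for some $\theta\in L^2_{k+1,loc}(X,S^1)$. By definition $\theta\in\G$, and $\theta$ takes $a$ to $v+h'$.
\end{proof}

\section{Coercivity and compactness}

\subsection{A weighted energy estimate}

The next estimate requires no gauge condition.

\begin{prop}\label{energy}
If $\epsilon$ is small, then for every pair $(a,\varphi)$ of class $L^{2,w}_2$, with $A=A_0+a$,
\[
\|\varphi\|_{0,w}+\|\nabla_A\varphi\|_{0,w}+\|q(\varphi)\|_{1,w}\le C\big(1+\|SW(a,\varphi)\|_{1,w}\big)^2 .
\]
\end{prop}

\begin{proof}
Both sides are continuous on $L^{2,w}_2$ by \eqref{prod1}, so we may assume $(a,\varphi)\in\Cc$. Write $SW(a,\varphi)=(\psi,\chi)$, and put $r=|\psi|+|\chi|$ and $R=1+\|(\psi,\chi)\|_{1,w}$. Define
\[
u=e^{2w\tau}(1+|\varphi|^2),\qquad M=1+\int_Xu\big(|\nabla_A\varphi|^2+\tfrac12|\varphi|^4\big).
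\]
We shall prove $M\le CR^4$. We begin with three bounds:
\begin{equation}\label{three}
\int_Ku|\varphi|^2\le CM^{2/3},\qquad\int_Xu|\varphi|^2\le CM,\qquad\int_Xur^2\le CR^2M^{1/2}.
\end{equation}
The first is H\"older's inequality on $K$, since $\int|\varphi|^6\le2M$. For the second, apply Proposition \ref{poincare} to $e^{w\tau}\varphi$:
\[
\|\varphi\|_{0,w}\le C\big(\|\nabla_A\varphi\|_{0,w}+w\|\varphi\|_{0,w}+\|\varphi\|_{L^2(K)}\big).
\]
For small $\epsilon$ this gives $\|\varphi\|_{0,w}^2\le CM$, and we also have $\int e^{2w\tau}|\varphi|^4\le2M$. For the third, Cauchy--Schwarz, $e^{w\tau}\ge1$ and (F1) give
\[
\int_Xur^2\le\|e^{w\tau}r\|^2+(2M)^{1/2}\|e^{w\tau}r\|_{L^4}^2\le CR^2M^{1/2}.
\]

Now apply \eqref{weitz} to $\varphi$ and take the real $L^2$ product with $u\varphi$. Since $\frac12\rho(F_A^+)=q(\varphi)+\chi$, integration by parts gives
\[
M-1=\int_X\Big(-\tfrac12\big\langle du,d|\varphi|^2\big\rangle+u|\psi|^2+\mathrm{Re}\langle\psi,\rho(du)\varphi\rangle-u\langle\chi\varphi,\varphi\rangle-\tfrac s4u|\varphi|^2\Big).
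\]
Here $du=e^{2w\tau}d|\varphi|^2+2wu\,d\tau$. The first summand makes a non-positive contribution to $-\frac12\langle du,d|\varphi|^2\rangle$. So by \eqref{dq},
\[
-\tfrac12\big\langle du,d|\varphi|^2\big\rangle\le Cw\,u|\varphi||\nabla_A\varphi|,\qquad
|du|\,|\varphi|\le Cu\big(|\nabla_A\varphi|+|\varphi|\big).
\]
Using $s\ge0$ outside $K$, and then Cauchy--Schwarz and \eqref{three}, we obtain
\begin{align*}
M&\le1+C\int_Xu\Big(w|\varphi||\nabla_A\varphi|+r^2+r\big(|\nabla_A\varphi|+|\varphi|+|\varphi|^2\big)\Big)+C\int_Ku|\varphi|^2\\
&\le C\big(wM+R^2M^{1/2}+RM^{3/4}+M^{2/3}\big).
\end{align*}
Choose $\epsilon$ with $C\epsilon\le\frac12$. Then $M\le CR^4$. By \eqref{dq} and the second bound in \eqref{three}, the left side of the asserted inequality is at most $CM^{1/2}$.
\end{proof}

\subsection{Coercivity}

We use the product estimates of the Appendix and the following form of Young's inequality, for non-negative real numbers:
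\begin{equation}\label{young}
t\le b+c\,t^{2/3}\quad\Longrightarrow\quad t\le3b+c^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a=v+h$, $y=(a,\varphi)$, $SW(y)=(\psi,\chi)$ and $R=1+\|h\|_{k,w}+\|SW(y)\|_{k-1,w}$.

\medskip\noindent
\emph{Step 1. The bound in $L^{2,w}_2$.} We have $\frac12\rho(d^+v)=\chi+q(\varphi)-\frac12\rho(F_{A_0}^+)$, and $F_{A_0}^+$ has compact support. So Proposition \ref{energy} and \eqref{vest} give
\[
\|a\|_{2,w}\le CR^2 .
\]
Proposition \ref{energy} also gives $\|\varphi\|_{L^4}^2\le C\|q(\varphi)\|\le CR^2$. Since $\nabla_{A_0}\varphi=\nabla_A\varphi-\frac12a\otimes\varphi$, we deduce
\[
\|\varphi\|_{1,w}\le CR^2+C\|e^{w\tau}a\|_{L^4}\|\varphi\|_{L^4}\le CR^3 .
\]
Next, $\sD_{A_0}\varphi=\psi-\frac12\rho(a)\varphi$. By \eqref{dirac} and \eqref{prod1},
\[
\|\varphi\|_{2,w}\le CR^2+C\|a\|_{2,w}\|\varphi\|_{1,w}^{1/3}\|\varphi\|_{2,w}^{2/3}\le CR^2+CR^3\|\varphi\|_{2,w}^{2/3}.
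\]
Hence $\|y\|_{2,w}\le CR^9$ by \eqref{young}.

\medskip\noindent
\emph{Step 2. Higher derivatives.} Let $2\le j<k$ and $x=(v,\varphi)$. We know that $\|x\|\le CR^2$, and $Dx=SW(y)-SW(0)-y\sharp y$ by \eqref{split}. So \eqref{lin} and \eqref{prod2} give
\[
\|y\|_{j+1,w}\le CR^2+C\|y\|_{j,w}^{4/3}\|y\|_{j+1,w}^{2/3}.
\]
By \eqref{young}, $\|y\|_{j+1,w}\le C(R^2+\|y\|_{j,w}^4)$, and induction yields $\|y\|_{k,w}\le CR^N$. This proves the estimate and assertion 1. Assertion 2 follows from (F3).
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Corollary \ref{proper}]
The map $SW$ is continuous by \eqref{prod1}. Let $y_n=(v_n+h_n,\varphi_n)$, with $h_n\in\Pi$, be such that $SW(y_n)$ converges in $L^{2,w}_{k-1}$. By Theorem \ref{main}, $y_n$ is bounded in $L^{2,w}_k$. After passing to a subsequence, $h_n$ converges in $\Pi$ and $x_n=(v_n,\varphi_n)$ converges in $L^2_{k-1}$. Write $y_n\sharp y_n-y_m\sharp y_m=(y_n+y_m)\sharp(y_n-y_m)$. Then \eqref{prod1}, with weights $w$ and $0$, gives
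\[
\|y_n\sharp y_n-y_m\sharp y_m\|_{k-1,w}\le C\|y_n+y_m\|_{k,w}\|y_n-y_m\|_{k-1,0}^{1/3}\|y_n-y_m\|_{k,0}^{2/3}\longrightarrow0 .
\]
So $Dx_n$ is Cauchy in $L^{2,w}_{k-1}$ by \eqref{split}, and $x_n$ is Cauchy in $L^{2,w}_k$ by \eqref{lin}. Since $\V^w_k$ is closed, $y_n$ converges in the domain of the map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
Take $\Pi$ from Lemma \ref{slice}. The moduli space is a continuous image of the compact fiber over $(0,\eta)$ given by Corollary \ref{proper}.
\end{proof}

\begin{re}\label{weights}
The results also hold, with another exponent $N$, for any $w\ge\epsilon$ such that $\V^w_k$ is closed and $D$ is Fredholm on $\V^w_k\times L^{2,w}_k(\Sigma^+)$. Indeed, \eqref{lin} then holds for $j=k-1$, because $D$ has closed range and all norms on its kernel are equivalent. Put $\lambda=\epsilon/2$, and let $y$ and $R$ be as in the proof of Theorem \ref{main}. That theorem gives $\|y\|_{k,\lambda}\le CR^N$, and H\"older's inequality gives $\|y\|_{k,w-\lambda}\le\|y\|_{k,0}^{\lambda/w}\|y\|_{k,w}^{1-\lambda/w}$. By \eqref{lin} and \eqref{prod1},
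\[
\|y\|_{k,w}\le CR^N+C\|y\|_{k,\lambda}\|y\|_{k,w-\lambda}\le CR^N+CR^{2N}\|y\|_{k,w}^{1-\lambda/w}.
\]
This bounds $\|y\|_{k,w}$ by a constant times a power of $R$. The proof of Corollary \ref{proper} is unchanged. So is that of Corollary \ref{moduli}, provided the decomposition of Corollary \ref{hodge} holds at the weight $w$, as it does for the weights used in \cite{V}.
\end{re}

\section{The cohomotopy map}

When $H_1(W,\Z)$ is torsion for every end, \cite[\S5.2]{V} regards $SW$ as a map $\mu_{SW}$ of Hilbert bundles over a torus, the quotient of $\mathbb H^1_w$ by a lattice. The coercivity of $\mu_{SW}$ is Theorem \ref{main} with $h$ ranging over a compact fundamental domain. We have not revisited the construction of these bundles or of the resulting invariant. To define the invariant one still needs $\sD_{A_0}$ to be Fredholm, and this is where the condition $c_1^2+b_2(Y)=0$ enters.

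\appendix
\section{Sobolev multiplication}

\begin{lemma}
Let $\sharp$ be a parallel bilinear map of end-periodic bundles, and let $\lambda,\mu\ge0$. Then
\begin{align}
\|x\sharp y\|_{j,\lambda+\mu}&\le C\|x\|_{j+1,\lambda}\,\|y\|_{j,\mu}^{1/3}\|y\|_{j+1,\mu}^{2/3}&&(j\ge1),\label{prod1}\\
\|y\sharp y\|_{j,\lambda}&\le C\|y\|_{j,\lambda}^{4/3}\|y\|_{j+1,\lambda}^{2/3}&&(j\ge2).\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
Put $S=\|y\|_{j,\mu}^{1/3}\|y\|_{j+1,\mu}^{2/3}$, so that $S\ge\|y\|_{j,\mu}$. By the Leibniz rule we must bound the $L^2$ norm of $|e^{\lambda\tau}\nabla^lx|\,|e^{\mu\tau}\nabla^my|$ for $l+m\le j$.

If $m<j$, put both factors in $L^4$. By (F1) the norm is at most $C\|x\|_{l+1,\lambda}S$.

If $m=j$, then $l=0$. Put the first factor in $L^6$ and the second in $L^3$. By (F1) and $\|z\|_{L^3}\le\|z\|_{L^2}^{1/3}\|z\|_{L^4}^{2/3}$, the norm is at most $C\|x\|_{2,\lambda}S$.

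This proves \eqref{prod1}. For \eqref{prod2} take $x=y$ and $\mu=0$. By symmetry we may assume $l\le m$. Then $l+1\le j$, because $j\ge2$, so both bounds are at most $C\|y\|_{j,\lambda}S$.
\end{proof}

\end{document}
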